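\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Proposition}
\renewcommand{\thestep}{\Alph{step}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\tau}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\title[A two-sided weak type inequality]{A two-sided weak type inequality for non-commutative martingales and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every martingale $x$ in a semi-finite von Neumann algebra is the sum of two \emph{martingales} $y$ and $z$ such that, with absolute constants,
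\[
\Big\|\Big(\sum_n |dy_n|^2\Big)^{1/2}\Big\|_{1,\infty}
+\Big\|\Big(\sum_n |dz_n^*|^2\Big)^{1/2}\Big\|_{1,\infty}
\approx \sup_N\Big\|\sum_{n\le N}\eps_n\otimes dx_n\Big\|_{1,\infty},
\]
where the $\eps_n$ are independent random signs. The right-hand side is at most $K\|x\|_1$. This turns Randrianantoanina's weak type $(1,1)$ inequality into an equivalence, and it characterizes the martingales that admit such a decomposition.

The same decomposition works in $L^p$ for all $0<p\le2$. As an application, the randomized Burkholder--Gundy inequalities extend to $0<p<1$ for arbitrary filtrations. All of this follows from one distributional estimate with a logarithmic factor, and we show that this factor cannot be dropped.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Square functions have been a basic tool of non-commutative martingale theory since Pisier and Xu \cite{PX} proved the non-commutative Burkholder--Gundy inequalities. A martingale $x=(x_n)_{n\ge1}$ has a column and a row square function,
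\[
S_C(x)=\Big(\sum_n|dx_n|^2\Big)^{1/2},\qquad
S_R(x)=\Big(\sum_n|dx_n^*|^2\Big)^{1/2}.
\]
Below the exponent $2$, neither is controlled by $x$. One has to write $x$ as a sum of two martingales and measure one by $S_C$ and the other by $S_R$.

Burkholder \cite{Bu} proved that the classical square function is of weak type $(1,1)$. Randrianantoanina obtained a first non-commutative version in \cite{R04}, with a decomposition into two sequences that need not be martingales. He then proved the following theorem, which is our starting point.

\begin{theorem}[\cite{R05}]\label{old}
Let $x$ be a martingale in a semi-finite von Neumann algebra which is bounded in $L^1\cap L^2$. Then $x=y+z$ for two martingales with
\begin{align*}
\|S_C(y)\|_2+\|S_R(z)\|_2&\le2\|x\|_2,\\
\|S_C(y)\|_{1,\infty}+\|S_R(z)\|_{1,\infty}&\le K\|x\|_1,
\end{align*}
where $K$ is an absolute constant.
\end{theorem}

Later work includes an approach through Gundy's decomposition \cite{PaR}, a version for conditioned square functions \cite{R07}, and an extension to martingales that are weakly differentially subordinate to $x$ \cite{JRWZ}. These weak type estimates all have an $L^1$-norm on the right, and none of them can be reversed. Distributional martingale inequalities in terms of the Calder\'on and Ces\`aro operators were obtained in \cite{JSWZ}.

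It is natural to ask exactly which martingales have a decomposition with square functions in weak $L^1$. For a classical martingale, Khintchine's inequality gives the answer: the randomized sums
\[
G_N(x)=\sum_{n=1}^N\eps_n\otimes dx_n
\]
must be bounded in weak $L^1$. This is a weaker condition than $L^1$-boundedness. For instance, it is unaffected by changing the signs of the differences.

The non-commutative Khintchine inequality is known in $L^1$ by Lust-Piquard and Pisier \cite{LPP}, in $L^p$ for $p<1$ by Pisier and Ricard \cite{PiR}, and in weak $L^1$ by Cadilhac \cite{C1}. It produces a decomposition $dx_n=a_n+b_n$ whose terms need not even be adapted. For $1<p<2$, one repairs this by applying conditional expectations and the non-commutative Stein inequality; see \cite[Section~5]{C1}. In weak $L^1$, and in $L^p$ for $p<1$, even a single conditional expectation is in general unbounded. We show that a decomposition into martingales exists nevertheless.

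Throughout the paper we write, for $s\ge0$,
\[
\kappa(s)=\min(s,1)^2,\qquad \Phi(s)=\kappa(s)\,(1+\log^+s)^4 .
\]

\begin{theorem}\label{main}
There is an absolute constant $K$ such that every martingale $x$ in a semi-finite von Neumann algebra $(\M,\T)$ is the sum of two martingales $y$ and $z$ with the following properties.
\begin{itemize}
\item[(i)] For all $N\ge1$ and $\lambda>0$,
\[
\T\kappa\big(S_{C,N}(y)/\lambda\big)+\T\kappa\big(S_{R,N}(z)/\lambda\big)
\le K\,\EE\T\,\Phi\big(|G_N(x)|/\lambda\big).
\]
\item[(ii)] With $[x]=\sup_N\|G_N(x)\|_{1,\infty}$, we have
\[
K^{-1}[x]\le\|S_C(y)\|_{1,\infty}+\|S_R(z)\|_{1,\infty}\le K[x]\le K^2\|x\|_1 .
\]
\item[(iii)] For every $0<p\le2$,
\[
\tfrac14\sup_N\|G_N(x)\|_p^p\le\|S_C(y)\|_p^p+\|S_R(z)\|_p^p
\le Kp^{-4}\sup_N\|G_N(x)\|_p^p .
\]
\end{itemize}
\end{theorem}

Here $S_{C,N}$ and $S_{R,N}$ are the square functions stopped at time $N$. Nothing is assumed about the boundedness of $x$ or the regularity of the filtration. Part (ii), together with (iii) for $p=2$, contains Theorem~\ref{old} with an absolute constant in place of $2$. We also show that (i) is false with $\kappa$ in place of $\Phi$, even if the two summands are only required to be adapted. We do not claim that the power $4$ of the logarithm is optimal.

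The proof has three parts. First we construct adapted projections by applying Cuculescu's procedure \cite{Cu} to a recursion driven by the differences $dx_n$, and we control them by a determinant. Next we truncate triangularly along predictable projections. This device comes from \cite{R05}, and the splitting into column, row and diagonal parts that it yields is of the kind used in \cite{R07}. Finally we correct the conditional means without losing control below $L^1$. This last step is the main difficulty, and it rests on the factorization in Proposition~\ref{factor}.

Section~1 contains the determinant inequality and the factorization. Section~2 recalls the setting of martingales. Section~3 gives the construction for self-adjoint martingales. Section~4 treats general martingales and shows that some loss in (i) is unavoidable. In Section~5 we deduce (ii) and (iii) and give further applications.

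\section{Non-commutative spaces and operator inequalities}

Let $\M$ be a von Neumann algebra with a normal faithful semi-finite trace $\T$. We write $\overline{\M}$ for the algebra of $\T$-measurable operators and $\mu_t(a)$ for the generalized singular values of $a$. For $0<p<\infty$ put
\[
\|a\|_p^p=\T(|a|^p),\qquad \|a\|_{p,\infty}=\sup_{t>0}t^{1/p}\mu_t(a).
\]
We use the standard properties of $\mu_t$ from \cite{FK}. In particular, $\T f(|a|)=\int_0^\infty f(\mu_t(a))\,dt$ for continuous non-decreasing $f$ with $f(0)=0$. Also, if $a_j\to a$ in measure, then $\mu_t(a_j)\to\mu_t(a)$ for almost every $t$. The letter $C$ denotes absolute constants that may change from line to line.

The \emph{rank} $\rk(a)$ is the trace of the support of $|a|$. It is subadditive, and $\rk(bac)\le\rk(a)=\rk(a^*)$. Since $\mu_{t+\rk(b)}(a+b)\le\mu_t(a)$, we have
\begin{equation}\label{rank}
\T\kappa(|a+b|)\le\T\kappa(|a|)+\rk(b)\le\|a\|_2^2+\rk(b).
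\end{equation}

For $b\ge0$ put $\LL(b)=\T\log(\one+b)$. If $\T(\one)<\infty$ and $a\in\M$ is invertible, let $\Delta(a)=\exp\T(\log|a|)$ be the Fuglede--Kadison determinant \cite{FuK}. It is multiplicative, invariant under adjoints, and increasing on positive operators. If $P$ is positive and invertible and $d=d^*$, then
\[
\log\Delta(P+id)=\log\Delta(P)+\tfrac12\LL\big((P^{-1/2}dP^{-1/2})^2\big),
\]
and therefore
\begin{equation}\label{det}
0\le\log\Delta(P+id)-\log\Delta(P)\le\tfrac12\T(dP^{-1}dP^{-1}).
\end{equation}

\begin{lemma}\label{drop}
Let $H\ge0$ with $\LL(H)<\infty$. Let $p$ be a projection with $\one+H\ge2p$, and put $r=\one-p$. Then
\[
\LL(H)\ge\LL(rHr)+\T(p)\log2 .
\]
\end{lemma}

\begin{proof}
If $\LL(a^*a)$ and $\LL(b^*b)$ are finite, then
\begin{equation}\label{chain}
\LL(aa^*+bb^*)=\LL(a^*a)+\LL\big(b^*(\one+aa^*)^{-1}b\big).
\end{equation}
For bounded $a,b$ of finite rank, this is the multiplicativity of $\Delta$ in a corner of finite trace, together with $\LL(cc^*)=\LL(c^*c)$. In general, replace $a$ by $a\chi_{(1/j,j]}(|a|)$, do the same for $b$, and let $j\to\infty$. The operators in \eqref{chain} converge in measure, by the resolvent identity. Their singular values are at most $\mu_{t/2}(a)^2+\mu_{t/2}(b)^2$, so dominated convergence applies.

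Take $a=H^{1/2}r$, $b=H^{1/2}p$ and $c=p-(\one+rHr)^{-1}rHp$. Since $pc=p$,
\begin{align*}
p+b^*(\one+aa^*)^{-1}b&=p+pHp-pHr(\one+rHr)^{-1}rHp\\
&=c^*(\one+H)c\ge2p .
\end{align*}
So the last term in \eqref{chain} is at least $\LL(p)=\T(p)\log2$.
\end{proof}

From now on, $(\eps_n)$ is a sequence of independent symmetric signs and $\EE$ is the expectation over them. The next result compares a recursion that reads the operators $d_n$ one at a time with their randomized sum.

\begin{proposition}\label{online}
Let $d_1,\dots,d_N\in L^1(\M)$ be self-adjoint and let $G=\sum_n\eps_nd_n$. Define
\[
B_0=0,\qquad B_n=B_{n-1}+d_n(\one+B_{n-1})^{-1}d_n .
\]
Then $\LL(B_N)\le24\,\EE\LL(G^2)$.
\end{proposition}

The proof borrows three ideas. Equation \eqref{dyson} below is the equation for operator-valued semicircular elements studied in \cite{HRS}. Fourth moments are used for lower Khintchine inequalities in \cite{HM}. Logarithms of determinants are familiar as potentials in online optimization \cite{HAK}.

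\begin{proof}
Replace $d_n$ by $d_n\chi_{(1/j,j]}(|d_n|)$ and let $j\to\infty$. The corresponding $B_N$ and $G$ converge in measure, and the singular values of these $G$ are at most $\sum_n\mu_{t/N}(d_n)$. By Fatou's lemma on the left and dominated convergence on the right, we may assume that the $d_n$ are bounded and of finite rank. Passing to a corner, we may also assume $\T(\one)<\infty$.

\smallskip
\noindent$\diamondsuit$ \emph{A fixed point.} There is $\Gamma\ge\one$ in $\M$ with
\begin{equation}\label{dyson}
\Gamma=\one+\sum_nd_n\Gamma^{-1}d_n .
\end{equation}
Indeed, call the right-hand side $F(\Gamma)$ and let $c=1+\|\sum_nd_n^2\|_\infty$. Then $F$ maps the order interval $[\one,c\one]$ into itself. If $\Gamma,\Gamma'$ lie in this interval and $\Gamma'\le(1+\delta)\Gamma$, then
\[
F(\Gamma)\le(1+\delta)F(\Gamma')-\delta\one\le\big(1+(1-c^{-1})\delta\big)F(\Gamma').
\]
Applying this in both directions to consecutive iterates of $F$ shows that they converge in norm to a solution.

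Put $m_n=\Gamma^{-1/2}d_n\Gamma^{-1/2}$. By \eqref{dyson}, $\sum_nm_n^2=\one-\Gamma^{-1}$.

\smallskip
\noindent$\diamondsuit$ \emph{Comparison with $B_N$.} Let $\Sigma_n=\one+B_n$, and let $A=\Gamma-\one+\delta\one$ with $\delta>0$. Fix $n$ and put $T=\Sigma_{n-1}+id_n$. Then $\Sigma_n=T^*\Sigma_{n-1}^{-1}T$, so
\[
\operatorname{Re}(T^{-1})=\Sigma_n^{-1},\qquad
\Delta(T)^2=\Delta(\Sigma_n)\Delta(\Sigma_{n-1}).
\]
The first inequality in \eqref{det} gives $\Delta(A^{-1}+\Sigma_n^{-1})\le\Delta(A^{-1}+T^{-1})$, that is,
\[
\frac{\Delta(A+\Sigma_n)}{\Delta(\Sigma_n)}\le\frac{\Delta(A+T)}{\Delta(T)} .
\]
Since $A+\Sigma_{n-1}\ge\Gamma$, the second inequality in \eqref{det} gives
\[
\log\Delta(A+T)\le\log\Delta(A+\Sigma_{n-1})+\tfrac12\T(m_n^2).
\]
Hence the numbers $\psi_n=\log\Delta(A+\Sigma_n)-\frac12\log\Delta(\Sigma_n)$ satisfy
$\psi_n\le\psi_{n-1}+\frac12\T(m_n^2)$. Moreover $\psi_0=\T\log(\Gamma+\delta\one)$ and $\psi_N\ge\frac12\LL(B_N)$. Letting $\delta\to0$, we obtain
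\begin{equation}\label{three}
\LL(B_N)\le2\T(\log\Gamma)+\T(\one-\Gamma^{-1})\le3\T(\log\Gamma).
\end{equation}

\smallskip
\noindent$\diamondsuit$ \emph{Comparison with $G$.} For $s\ge1$ let $P=\chi_{[s,\infty)}(\Gamma)$, $c_n=m_nP$, and
\[
X=\sum_n\eps_nc_n=\Gamma^{-1/2}G\Gamma^{-1/2}P .
\]
Both $\sum_nc_n^*c_n$ and $\sum_nc_nc_n^*$ are positive contractions of trace
$\theta(s):=\T(P(\one-\Gamma^{-1}))$. Thus $\EE\T|X|^2=\theta(s)$. Expanding the fourth power and using $|\T((c_n^*c_l)^2)|\le\|c_n^*c_l\|_2^2$, we get
\[
\EE\T|X|^4\le\Big\|\sum_nc_n^*c_n\Big\|_2^2+2\Big\|\sum_nc_nc_n^*\Big\|_2^2\le3\theta(s).
\]
By the Cauchy--Schwarz inequality,
\[
\theta(s)^2\le\EE\T\Big(\frac{|X|^2}{\one+|X|^2}\Big)\,\EE\T\big(|X|^2+|X|^4\big).
\]
Since $\mu_t(X)\le s^{-1/2}\mu_t(G)$, it follows that
\[
\theta(s)\le4\,\EE\T\big(G^2(s\one+G^2)^{-1}\big).
\]
Integration against $ds/s$ over $[1,\infty)$ gives
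$\T((\one-\Gamma^{-1})\log\Gamma)\le4\,\EE\LL(G^2)$. The value $s=1$ gives
$\T(\Gamma^{-1}\log\Gamma)\le\theta(1)\le4\,\EE\LL(G^2)$. Adding these and using \eqref{three} completes the proof.
\end{proof}

We turn to the factorization. We need the following theorem of Ando \cite{An}. \emph{If a bounded Hilbert space operator $T$ has numerical radius at most $1$, then the set of self-adjoint operators $Z$ with}
\begin{equation}\label{ando}
\begin{pmatrix}\one+Z&T\\T^*&\one-Z\end{pmatrix}\ge0
\end{equation}
\emph{is non-empty and has a largest element.} If $T\in\M$, the largest element is fixed under conjugation by unitaries of the commutant, so it lies in $\M$. The next lemma, a form of the operator Fej\'er--Riesz theorem, is a reformulation.

\begin{lemma}\label{FR}
Let $h=h^*$ and $U\ge0$ belong to $\overline{\M}$. Suppose that $\pm h\le t\one+t^{-1}U^2$ for all $t>0$. Then $h=cU+Uc^*$ for some contraction $c\in\M$.
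\end{lemma}

\begin{proof}
Let $b=(\one+U^2)^{1/2}$, $\alpha=b^{-1}(\one-U^2)b^{-1}$ and $\beta=b^{-1}hb^{-1}$. Both $\alpha$ and $\beta$ are self-adjoint contractions. By hypothesis, for all real $\theta$,
\[
\cos^2\theta\,\one+\sin\theta\cos\theta\,h+\sin^2\theta\,U^2\ge0 .
\]
Equivalently, $\one+\alpha\cos2\theta+\beta\sin2\theta\ge0$. So $T=\alpha+i\beta$ has numerical radius at most $1$, and \eqref{ando} holds for some $Z\in\M$. Multiply \eqref{ando} on the right by
$\frac12\left(\begin{smallmatrix}b&ib\\b&-ib\end{smallmatrix}\right)$ and on the left by its adjoint. This gives
\[
\begin{pmatrix}\one&\gamma\\\gamma^*&U^2\end{pmatrix}\ge0,
\qquad \gamma=\tfrac12(h+ibZb).
\]
Hence $\gamma+\gamma^*=h$ and $\gamma^*\gamma\le U^2$. The latter implies $\gamma=cU$ for a contraction $c\in\M$.
\end{proof}

The next proposition replaces an operator $g$ by one that has the same real part, is no larger in modulus up to a constant, and is obtained from that real part by two-sided multiplications.

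\begin{proposition}\label{factor}
Let $g\in L^1(\M)$ and $h=g+g^*$. There are $X_j,Y_j\in\M$, $j\ge0$, with $\|X_j\|_\infty\le40$ and $\|Y_j\|_\infty\le1$, such that
\[
\gamma=\sum_{j\ge0}2^{-j}X_jhY_j
\]
satisfies $\gamma+\gamma^*=h$ and $|\gamma|^2\le40^2|g|^2$.
\end{proposition}

\begin{proof}
For $k\in\Z$ let $e_k=\chi_{(2^k,\infty)}(|g|)$ and $f_k=\chi_{(2^k,\infty)}(|h|)$. Put
\[
r_k=e_k-e_k\wedge(\one-f_k),\qquad s_k=\bigvee_{l\ge k}r_l,\qquad \pi_k=s_k-s_{k+1}.
\]
Then $s_k\le e_k$, so $s_k\downarrow0$ as $k\to\infty$. By Kaplansky's formula, $\pi_k\precsim r_k\precsim f_k$. The operator $V=\sum_k2^k\pi_k$ belongs to $L^1(\M)$, and
\begin{equation}\label{Vg}
V^2=\tfrac34\sum_k4^ks_k\le\tfrac34\sum_k4^ke_k\le|g|^2 .
\end{equation}

\smallskip
\noindent$\diamondsuit$ \emph{Lemma~\ref{FR} applies with $U=40V$.} Fix $m\in\Z$. Let $\sigma_m=\one-s_m$, and let $\sigma_k=\pi_{k-1}$ for $k>m$. These projections add up to $\one$, and $\sigma_k\le\one-r_k$. It follows that $e_k\sigma_k=(\one-f_k)e_k\sigma_k$. Write $W=\sum_{k\ge m}2^{-k}\sigma_k$ as $W_1+W_2$, where
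\[
W_1=\sum_{k\ge m}2^{-k}(\one-e_k)\sigma_k,\qquad
W_2=\sum_{k\ge m}2^{-k}(\one-f_k)e_k\sigma_k .
\]
Then $\|W\|_\infty\le2^{-m}$ and $\|W_1\|_\infty\le2^{1-m}$. Moreover,
\[
|g|W_1=\sum_{j\ge0}\ \sum_{k\ge m}2^{-k}|g|(e_{k-j-1}-e_{k-j})\sigma_k .
\]
For fixed $j$, the terms of the inner sum have norm at most $2^{-j}$, orthogonal left supports and orthogonal right supports. Thus $\|gW_1\|_\infty\le2$. In the same way, $\|hW_2\|_\infty\le2$. From
\[
WhW=W_1^*(g+g^*)W_1+W_1^*hW_2+W_2^*hW
\]
we get $\|WhW\|_\infty\le(8+4+2)2^{-m}$. The operator $W^{-1}=\sum_{k\ge m}2^k\sigma_k$ is measurable, and $W^{-2}\le4^m\one+4V^2$. Therefore
\[
\pm h\le14\cdot2^m\one+56\cdot2^{-m}V^2 .
\]
Given $t>0$, choose $m$ with $14\cdot2^m\le t<28\cdot2^m$. Then $\pm h\le t\one+t^{-1}(40V)^2$, as claimed.

We obtain a contraction $c\in\M$ such that $\gamma=40cV$ satisfies $\gamma+\gamma^*=h$. By \eqref{Vg}, $|\gamma|^2\le40^2|g|^2$.

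\smallskip
\noindent$\diamondsuit$ \emph{Factorization of $V$.} Choose partial isometries $u_k\in\M$ with $u_k^*u_k=\pi_k$ and $u_ku_k^*\le f_k$. Let $\phi_l=f_l-f_{l+1}$ and
\[
Y_j=\sum_{k\in\Z}\phi_{k+j}u_k .
\]
The terms have orthogonal left supports and orthogonal right supports, so $Y_j$ is a contraction. By functional calculus, there is a contraction $J\in\M$ with $Jh=\sum_l2^l\phi_l$. Then
\[
\sum_{j\ge0}2^{-j}Y_j^*JhY_j=\sum_k2^k\sum_{j\ge0}u_k^*\phi_{k+j}u_k
=\sum_k2^ku_k^*f_ku_k=V .
\]
It remains to put $X_j=40\,cY_j^*J$.
\end{proof}

\section{Martingales and randomized sums}

Let $(\M_n)_{n\ge1}$ be an increasing sequence of von Neumann subalgebras of $\M$, on each of which $\T$ is semi-finite. Let $\E_n$ be the trace preserving conditional expectation onto $\M_n$. It is an $\M_n$-bimodule map, and it is contractive on $L^1(\M)$ and on $L^2(\M)$.

A \emph{martingale} is a sequence $x=(x_n)_{n\ge1}$ in $L^1(\M)$ with $\E_n(x_{n+1})=x_n$. We put $dx_1=x_1$, $dx_n=x_n-x_{n-1}$ for $n\ge2$, and $\|x\|_p=\sup_n\|x_n\|_p$. The square functions at time $N$ are
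\[
S_{C,N}(x)=\Big(\sum_{n\le N}|dx_n|^2\Big)^{1/2},\qquad
S_{R,N}(x)=\Big(\sum_{n\le N}|dx_n^*|^2\Big)^{1/2}.
\]
A quasi-norm of $S_C(x)$ or $S_R(x)$ means the supremum over $N$ of that quasi-norm of $S_{C,N}(x)$ or $S_{R,N}(x)$, and it may be infinite. Quasi-norms of $G_N(x)$ are taken with respect to the trace $\EE\T$.

Randrianantoanina \cite{R02} proved that martingale transforms are of weak type $(1,1)$. In particular, $\|\sum_{n\le N}\eps_ndx_n\|_{1,\infty}\le C\|x\|_1$ for each fixed choice of signs. Averaging the distribution functions gives
\begin{equation}\label{transform}
\|G_N(x)\|_{1,\infty}\le C\|x\|_1 .
\end{equation}

The lower bounds in Theorem~\ref{main} come from the easy half of the Khintchine inequality.

\begin{lemma}\label{easy}
Suppose that $dx_n=a_n+b_n$ with $a_n,b_n\in\overline{\M}$ for $n\le N$. Let $A=(\sum_n|a_n|^2)^{1/2}$ and $B=(\sum_n|b_n^*|^2)^{1/2}$. Then, for all $\lambda>0$,
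\[
\EE\T\kappa(|G_N(x)|/\lambda)\le2\T\kappa(A/\lambda)+2\T\kappa(B/\lambda).
\]
\end{lemma}

\begin{proof}
We may take $\lambda=1$. Let $e=\chi_{[0,1]}(A)$, $f=\chi_{[0,1]}(B)$ and $G'=\sum_n\eps_n(a_ne+fb_n)$. For each choice of signs, $G_N(x)-G'$ has rank at most $\T(\one-e)+\T(\one-f)$. Also $\EE\|G'\|_2^2\le2\|Ae\|_2^2+2\|Bf\|_2^2$. Now apply \eqref{rank}.
\end{proof}

\section{Main results: the self-adjoint case}

\begin{theorem}\label{sa}
For every self-adjoint martingale $x$ there is a martingale $y$ such that $x=y+y^*$ and, for all $N\ge1$ and $\lambda>0$,
\[
\T\kappa\big(S_{C,N}(y)/\lambda\big)\le C\,\EE\T\,\Phi\big(|G_N(x)|/\lambda\big).
\]
\end{theorem}

We first construct $y$, and then prove the inequality in three steps. We write $d_n=dx_n$.

\medskip
\noindent\textsc{$\bullet$ Construction of the martingale $y$.}

For each $k\in\Z$, let $B_0^{(k)}=0$ and $r_0^{(k)}=\one$, and define
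\begin{align*}
B_n^{(k)}&=B_{n-1}^{(k)}+4^{-k}d_n\big(\one+B_{n-1}^{(k)}\big)^{-1}d_n,\\
r_n^{(k)}&=r_{n-1}^{(k)}-\chi_{(1,\infty)}\big(r_{n-1}^{(k)}B_n^{(k)}r_{n-1}^{(k)}\big).
\end{align*}
Then put
\[
q_n^{(k)}=\bigwedge_{j\ge k}r_n^{(j)},\qquad D_n^{(k)}=q_n^{(k)}d_nq_n^{(k)} .
\]
The projections $q_n^{(k)}\in\M_n$ decrease in $n$ and increase in $k$. Define
\begin{align*}
v_n^{(k)}&=q_{n-1}^{(k)}\big(D_n^{(k+1)}-D_n^{(k)}\big)q_{n-1}^{(k)},
&v_n&=\sum_{k\in\Z}v_n^{(k)},\\
a_n^{(k)}&=\tfrac12\big(q_{n-1}^{(k+1)}+q_{n-1}^{(k)}\big)(d_n-v_n)\big(q_{n-1}^{(k+1)}-q_{n-1}^{(k)}\big),
&a_n&=\sum_{k\in\Z}a_n^{(k)} .
\end{align*}
Proposition~\ref{B} below shows that both series converge absolutely in $L^1(\M_n)$ and that
\begin{equation}\label{adapted}
d_n=a_n+a_n^*+v_n .
\end{equation}

This decomposition is adapted, but its terms need not have conditional mean zero. For $n\ge2$ let
\[
g_n=-\E_{n-1}(a_n),\qquad h_n=\E_{n-1}(v_n).
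\]
By \eqref{adapted}, $h_n=g_n+g_n^*$. Apply Proposition~\ref{factor} to $g_n$ in the algebra $\M_{n-1}$. This gives $X_{n,j},Y_{n,j}\in\M_{n-1}$ and $\gamma_n$. Put
\[
w_n=\sum_{j\ge0}2^{-j}X_{n,j}v_nY_{n,j},
\]
so that $\E_{n-1}(w_n)=\gamma_n$. For $n=1$, let $g_1$, $\gamma_1$, $w_1$, $X_{1,j}$ and $Y_{1,j}$ all be zero. Finally, define
\begin{equation}\label{defy}
dy_n=a_n+g_n-\gamma_n+\tfrac12\big(v_n+w_n-w_n^*\big).
\end{equation}
Then $dy_n\in L^1(\M_n)$. Since $g_n+g_n^*=\gamma_n+\gamma_n^*$, we have $dy_n+dy_n^*=d_n$. For $n\ge2$,
\[
\E_{n-1}(dy_n)=-\gamma_n+\tfrac12(h_n+\gamma_n-\gamma_n^*)=0 .
\]
Thus $y$ is a martingale and $x=y+y^*$. Note that $y_n$ depends only on $x_1,\dots,x_n$.

\medskip
\noindent\textsc{$\bullet$ Proof of the distributional inequality.}

Fix $N$. Sums over $n$ will run from $1$ to $N$. Put
\[
\Lambda_k=\EE\LL\big(4^{-k}G_N(x)^2\big),\qquad
\Theta_k=\sum_{j\ge k}\Lambda_j,\qquad t_k=\T\big(\one-q_N^{(k)}\big).
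\]
Since $\sum_{j\in\Z}2^j\log(1+4^{-j}s^2)\le Cs$ for $s\ge0$, we have
\begin{equation}\label{summable}
\sum_{k\in\Z}2^k\Theta_k\le C\|G_N(x)\|_1<\infty .
\end{equation}

The first step controls the projections and the compressed differences.

\begin{step}\label{A}
For all $k,m\in\Z$:
\begin{itemize}
\item[(a)] $t_k\le C\Theta_k$ and $\sum_{l\le m}4^lt_l\le C4^m\Theta_m$;
\item[(b)] $\|D_n^{(k)}\|_\infty\le\sqrt2\cdot2^k$ and $\sum_n\|D_n^{(k)}\|_2^2\le C4^k\Theta_k$.
\end{itemize}
\end{step}

\begin{proof}
We omit the superscript $(k)$ when $k$ is fixed. Proposition~\ref{online}, applied to the operators $2^{-k}d_n$, gives $\LL(B_N)\le24\Lambda_k$. With $p_n=r_{n-1}-r_n$, the construction gives
\[
r_nB_nr_n\le r_n,\qquad r_{n-1}B_nr_{n-1}\ge p_n .
\]

(a) Let $H=(2B_N-\one)_+$. Then $\one+H\ge2B_N\ge2B_n$, and so
$\one+r_{n-1}Hr_{n-1}\ge2p_n$. By Lemma~\ref{drop},
\[
\T(p_n)\log2\le\LL(r_{n-1}Hr_{n-1})-\LL(r_nHr_n).
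\]
Write $\rho_k=\T(\one-r_N^{(k)})$. Summing over $n$, we obtain
\begin{equation}\label{rho}
\rho_k\log2\le\T\log^+\big(2B_N^{(k)}\big)\le2\LL\big(B_N^{(k)}\big)\le48\Lambda_k .
\end{equation}
Hence $t_k\le\sum_{j\ge k}\rho_j\le C\Theta_k$.

For $j\le m$ we have $B_n^{(m)}\le B_n^{(j)}\le4^{m-j}B_n^{(m)}$. This follows by induction on $n$, since these inequalities imply
\[
\big(\one+B_n^{(j)}\big)^{-1}\le\big(\one+B_n^{(m)}\big)^{-1}
\le4^{m-j}\big(\one+B_n^{(j)}\big)^{-1}.
\]
We also have the scalar bound
\[
\sum_{i\ge0}4^{-i}\log^+(2\cdot4^is)\le C\log(1+s),\qquad s\ge0 .
\]
Together with the first inequality in \eqref{rho}, these give
\[
\sum_{j\le m}4^j\rho_j\le C4^m\LL\big(B_N^{(m)}\big)\le C4^m\Lambda_m .
\]
Consequently,
\[
\sum_{l\le m}4^lt_l\le\tfrac43\sum_{j\in\Z}4^{\min(j,m)}\rho_j\le C4^m\Theta_m .
\]

(b) We have $r_n(\one+B_{n-1})r_n\le2\cdot\one$. Hence
\[
(\one+B_{n-1})^{1/2}r_n(\one+B_{n-1})^{1/2}\le2\cdot\one,
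\]
that is, $r_n\le2(\one+B_{n-1})^{-1}$. Therefore
\begin{equation}\label{square}
(r_nd_nr_n)^2\le2\cdot4^k\,r_n(B_n-B_{n-1})r_n\le2\cdot4^k\,\one .
\end{equation}
Since $r_nB_nr_n\le\one$, the numbers $\beta_n=\T(r_nB_nr_n)$ satisfy
$\beta_n\log2\le\LL(B_N)$. Since $p_nB_{n-1}p_n\le p_n$,
\[
\T\big(r_n(B_n-B_{n-1})r_n\big)\le\beta_n-\beta_{n-1}+\T(p_n).
\]
By \eqref{rho} and \eqref{square},
\[
\sum_n\|r_nd_nr_n\|_2^2\le2\cdot4^k(\beta_N+\rho_k)\le C4^k\Lambda_k .
\]
As $q_n^{(k)}\le r_n^{(k)}$, both assertions follow.
\end{proof}

The second step establishes \eqref{adapted} and estimates its terms.

\begin{step}\label{B}
For $n\le N$, the series defining $v_n$ and $a_n$ converge absolutely in $L^1(\M_n)$, and \eqref{adapted} holds. Moreover, for all $k,m\in\Z$:
\begin{itemize}
\item[(a)] $\sum_n\rk(v_n^{(k)})\le2t_k$;
\item[(b)] $\sum_n\big\|\sum_{l<m}v_n^{(l)}\big\|_2^2\le C4^m\Theta_m$;
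\item[(c)] $\sum_n\|a_nq_{n-1}^{(m)}\|_2^2\le C4^m\Theta_m$.
\end{itemize}
\end{step}

\begin{proof}
The self-adjoint operator $v_n^{(k)}$ is supported in $q_{n-1}^{(k)}$, and its compression by $q_n^{(k)}$ is zero. So its rank is at most $2\T(q_{n-1}^{(k)}-q_n^{(k)})$, which proves (a). By Proposition~\ref{A}(b),
\[
\|v_n^{(k)}\|_\infty\le5\cdot2^k,\qquad \sum_n\|v_n^{(k)}\|_1\le10\cdot2^kt_k .
\]
The series for $v_n$ therefore converges absolutely, by Proposition~\ref{A}(a) and \eqref{summable}. Furthermore,
\[
\sum_n\Big\|\sum_{l<m}v_n^{(l)}\Big\|_2^2
\le2\sum_{k\le l<m}\sum_n\|v_n^{(k)}\|_\infty\|v_n^{(l)}\|_1
\le C\sum_{l<m}4^lt_l ,
\]
and (b) follows from Proposition~\ref{A}(a).

For fixed $n$, write $u_n=d_n-v_n$ and $Q_k=q_{n-1}^{(k)}$. As $k\to\infty$ we have $t_k\to0$, so $D_n^{(k)}\to d_n$ in $L^1$. Since $Q_m\le Q_k$ for $k\ge m$, the sum $\sum_{k\ge m}Q_mv_n^{(k)}Q_m$ telescopes to $Q_m(d_n-D_n^{(m)})Q_m$. Thus
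\[
Q_mu_nQ_m=Q_m\Big(D_n^{(m)}-\sum_{l<m}v_n^{(l)}\Big)Q_m .
\]
By (b) and Proposition~\ref{A}(b),
\begin{equation}\label{energy}
\sum_n\big\|q_{n-1}^{(m)}u_nq_{n-1}^{(m)}\big\|_2^2\le C4^m\Theta_m .
\end{equation}
Since $\rk(a_n^{(k)})\le t_k$, we get
\[
\|a_n^{(k)}\|_1\le t_k^{1/2}\|Q_{k+1}u_nQ_{k+1}\|_2\le C2^k\Theta_k ,
\]
which is summable in $k$ by \eqref{summable}. Next,
\[
a_n^{(k)}+a_n^{(k)*}=Q_{k+1}u_nQ_{k+1}-Q_ku_nQ_k .
\]
Here $Q_ku_nQ_k\to u_n$ in $L^1$ as $k\to\infty$. By \eqref{energy} and \eqref{summable}, $Q_ku_nQ_k\to0$ in $L^2$ as $k\to-\infty$. Hence $a_n+a_n^*=u_n$, which is \eqref{adapted}.

Finally, $a_nQ_m=\sum_{k<m}a_n^{(k)}$, and these terms have orthogonal right supports. So
\[
\|a_nQ_m\|_2^2\le\sum_{k<m}\|Q_mu_n(Q_{k+1}-Q_k)\|_2^2\le\|Q_mu_nQ_m\|_2^2,
\]
and (c) follows from \eqref{energy}.
\end{proof}

The last step shows that these estimates survive the correction of the means. The form of $w_n$ matters here: two-sided multiplications cannot increase the rank, whereas a conditional expectation can.

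\begin{step}\label{C}
For every $m\in\Z$ there is a projection $e\in\M$ with
\[
\T(\one-e)\le C\sum_{j\ge0}(j+1)^2\Lambda_{m+j},\qquad
\sum_n\|dy_ne\|_2^2\le C4^m\Theta_m .
\]
\end{step}

\begin{proof}
Put $m_j=m+\lceil j/2\rceil$. Let $\one-e$ be the supremum of $\one-q_N^{(m)}$ and of the left and right supports of all the operators
\[
v_n^{(k)}\quad(k\ge m),\qquad X_{n,j}v_n^{(k)}Y_{n,j}\quad(j\ge0,\ k\ge m_j),
\]
where $n\le N$. For each $k\ge m$, there are $2(k-m)+1$ values of $j$ with $m_j\le k$. By Propositions~\ref{A}(a) and \ref{B}(a),
\[
\T(\one-e)\le C\sum_{k\ge m}(k-m+1)\Theta_k\le C\sum_{j\ge0}(j+1)^2\Lambda_{m+j}.
\]

We now estimate the terms of \eqref{defy}. The projection $Q=q_{n-1}^{(m)}$ dominates $e$, and it lies in $\M_{n-1}$ when $n\ge2$. Hence
\[
\|g_nQ\|_2\le\|a_nQ\|_2,\qquad \|\gamma_nQ\|_2\le40\|g_nQ\|_2 .
\]
By Proposition~\ref{B}(c), $\sum_n\|(a_n+g_n-\gamma_n)e\|_2^2\le C4^m\Theta_m$.

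Next, $v_ne=\sum_{k<m}v_n^{(k)}e$, so Proposition~\ref{B}(b) gives the same bound for $\sum_n\|v_ne\|_2^2$. Finally,
\[
w_ne=\sum_{j\ge0}2^{-j}X_{n,j}\Big(\sum_{k<m_j}v_n^{(k)}\Big)Y_{n,j}e .
\]
Using Proposition~\ref{B}(b) at level $m_j$, and $\Theta_{m_j}\le\Theta_m$, we get
\[
\Big(\sum_n\|w_ne\|_2^2\Big)^{1/2}\le C\sum_{j\ge0}2^{-j}2^{m_j}\Theta_m^{1/2}
\le C2^m\Theta_m^{1/2}.
\]
The same argument applies to $ew_n$, whose adjoint is $w_n^*e$.
\end{proof}

We can now finish the proof of Theorem~\ref{sa}. Write $S=S_{C,N}(y)$, so that $\|Se\|_2^2=\sum_n\|dy_ne\|_2^2$. By \eqref{rank} and Proposition~\ref{C},
\[
\T\kappa(2^{-m}S)\le4^{-m}\|Se\|_2^2+\T(\one-e)\le C\sum_{j\ge0}(j+1)^2\Lambda_{m+j}.
\]
Splitting the sum at $2^j=s$ shows that
\[
\sum_{j\ge0}(j+1)^2\log(1+4^{-j}s^2)\le C\Phi(s).
\]
This proves the inequality for $\lambda=2^m$. If $2^{m-1}<\lambda\le2^m$, then $\kappa(s/\lambda)\le4\kappa(2^{-m}s)$ and $\Phi(2^{-m}s)\le\Phi(s/\lambda)$. The general case follows. \qed

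\section{Extension to general martingales}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Equip $M_2\otimes\M$ with the trace $\operatorname{Tr}\otimes\T$ and the filtration $(M_2\otimes\M_n)$. Apply Theorem~\ref{sa} to
\[
\widetilde x_n=\begin{pmatrix}0&x_n\\x_n^*&0\end{pmatrix},
\]
and write $\widetilde x=\widetilde y+\widetilde y^{\,*}$. Let $y$ be the $(1,2)$ entry of $\widetilde y$, and let $z^*$ be its $(2,1)$ entry. Then $y$ and $z$ are martingales and $x=y+z$.

The operators $S_{R,N}(z)^2$ and $S_{C,N}(y)^2$ are dominated by the $(1,1)$ and $(2,2)$ entries of $S_{C,N}(\widetilde y)^2$, respectively. So the singular values of $S_{R,N}(z)$ and of $S_{C,N}(y)$ are at most those of $S_{C,N}(\widetilde y)$. Since $|G_N(\widetilde x)|=|G_N(x)^*|\oplus|G_N(x)|$, the inequality follows.
\end{proof}

In view of Lemma~\ref{easy}, one might hope that Theorem~\ref{main}(i) holds with $\kappa$ in place of $\Phi$. This fails, even for a single value of $\lambda$ and for decompositions that are merely adapted.

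\begin{proposition}\label{counter}
For every $N$ there is a martingale $x$ in a finite-dimensional algebra with $\EE\T\kappa(|G_N(x)|)\le3$ and with the following property. Whenever $dx_n=a_n+b_n$ with $a_n,b_n\in\M_n$, the operators $A=(\sum_{n\le N}|a_n|^2)^{1/2}$ and $B=(\sum_{n\le N}|b_n^*|^2)^{1/2}$ satisfy
\[
\T\big(\chi_{(1,\infty)}(A)\big)+\T\big(\chi_{(1,\infty)}(B)\big)\ge N .
\]
\end{proposition}

\begin{proof}
Let $\M$ consist of the functions of $\omega\in\{-1,1\}^N$ with values in the matrix algebra $M_N$. Let $\T$ be the average over $\omega$ of the usual trace. Let $\M_n$ consist of the functions of $\omega_1,\dots,\omega_n$ with values in $M_n\oplus\ell_\infty^{N-n}$. Write $\mathrm e_1,\dots,\mathrm e_N$ for the standard basis, and $P_n$ for the projection onto the span of its first $n$ vectors. Every element of $\M_n$ commutes with $P_n$.

Let $\delta=\frac12N^{-1/4}$, and let $R\ge2$ be chosen later. Define
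\[
\xi_0=0,\qquad \xi_n=R(\xi_{n-1}+\delta\mathrm e_n),\qquad dx_n=\omega_n\,\xi_n\xi_n^* .
\]
Let $e$ be the projection onto $\xi_N^\perp$. From $\|e\xi_{n-1}\|\le\frac12\|e\xi_n\|+\delta$ we get $\|e\xi_n\|\le2\delta$ for all $n$. Hence
\[
\EE\|eG_N(x)e\|_2^2\le N(2\delta)^4=1 .
\]
Also $G_N(x)-eG_N(x)e$ has rank at most $2$. By \eqref{rank}, $\EE\T\kappa(|G_N(x)|)\le3$.

Suppose that, for some $\omega$, the matrices $A(\omega)$ and $B(\omega)$ together have fewer than $N$ eigenvalues greater than $1$. Then there is a unit vector $\eta$ with $\|a_n\eta\|\le1$ and $\|b_n^*\eta\|\le1$ for all $n$, at this $\omega$. Put $\eta_n=P_n\eta$ and $\eta_0=0$. By adaptedness, $\|a_n\eta_n\|\le1$ and $\|b_n^*\eta_n\|\le1$. So
\[
|\langle\xi_n,\eta\rangle|^2=|\langle dx_n\eta_n,\eta_n\rangle|\le2\|\eta_n\| .
\]
Since $\delta\mathrm e_n=R^{-1}\xi_n-\xi_{n-1}$, it follows that
\[
\|\eta_n\|\le\|\eta_{n-1}\|+\delta^{-1}\Big(\sqrt2\,R^{-1}+\sqrt{2\|\eta_{n-1}\|}\Big).
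\]
If $R$ is large enough, depending only on $N$, this recursion forces $\|\eta_N\|<1$. This is a contradiction.
\end{proof}

\section{Applications: two-sided weak type and Burkholder--Gundy inequalities}

In this section, $x$ is an arbitrary martingale and $x=y+z$ is the decomposition constructed above. It is the same in every statement. We write $\approx_p$ for an equivalence with constants that depend only on $p$.

\begin{theorem}\label{weak}
For $0<p<2$,
\[
\|S_C(y)\|_{p,\infty}+\|S_R(z)\|_{p,\infty}\approx_p\sup_N\|G_N(x)\|_{p,\infty}.
\]
Moreover, $x$ is a sum of two martingales, one with column square function in $L^{p,\infty}$ and one with row square function in $L^{p,\infty}$, if and only if the right-hand side is finite.
\end{theorem}

\begin{proof}
The integral $c_p=\int_0^\infty\Phi(t^{-1/p})\,dt$ is finite. For every measurable operator $a$,
\[
\|a\|_{p,\infty}^p\le\sup_{\lambda>0}\lambda^p\T\kappa(|a|/\lambda)
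\le\sup_{\lambda>0}\lambda^p\T\Phi(|a|/\lambda)\le c_p\|a\|_{p,\infty}^p .
\]
The upper bound therefore follows from Theorem~\ref{main}(i). The lower bound follows from Lemma~\ref{easy}, and it holds for every decomposition of $x$.
\end{proof}

The case $p=1$, together with \eqref{transform}, proves Theorem~\ref{main}(ii). Part (iii) is the case $\Psi(s)=s^p$ of the next result.

\begin{theorem}\label{moments}
Let $0<p\le2$. Let $\Psi\ge0$ be a function on $[0,\infty)$ such that $\Psi(0)=0$, $\Psi(s)/s^p$ is non-decreasing and $\Psi(s)/s^2$ is non-increasing. Then, for every $N$,
\begin{align*}
\tfrac14\,\EE\T\Psi(|G_N(x)|)&\le\T\Psi(S_{C,N}(y))+\T\Psi(S_{R,N}(z))\\
&\le Cp^{-4}\,\EE\T\Psi(|G_N(x)|).
\end{align*}
\end{theorem}

\begin{proof}
Multiply Theorem~\ref{main}(i) and Lemma~\ref{easy} by $\lambda^2$ and let $\lambda\to\infty$. Since $\Phi(s)\le Cs^2$, monotone convergence gives
\begin{equation}\label{two}
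\tfrac12\|G_N(x)\|_2^2\le\|S_{C,N}(y)\|_2^2+\|S_{R,N}(z)\|_2^2\le C\|G_N(x)\|_2^2 .
\end{equation}

The function $u\mapsto\Psi(\sqrt u)$ is quasi-concave and tends to $0$ at $0$. Its least concave majorant is at most twice as large \cite[Chapter~2, Section~5]{BS}. So there are $b\ge0$ and a positive measure $\nu$ on $(0,\infty)$ with
\[
\Psi(s)\le bs^2+\int\kappa(s/\lambda)\,d\nu(\lambda)\le2\Psi(s).
\]
The lower bound follows from \eqref{two} and from Lemma~\ref{easy} integrated against $\nu$.

For the upper bound, note that $\Phi(s)\le C\sum_{j\ge0}(j+1)^3\kappa(2^{-j}s)$ and that $\Psi(2^{-j}s)\le2^{-jp}\Psi(s)$. Hence
\[
\int\Phi(s/\lambda)\,d\nu(\lambda)\le C\sum_{j\ge0}(j+1)^3\Psi(2^{-j}s)\le Cp^{-4}\Psi(s).
\]
Now integrate Theorem~\ref{main}(i) against $\nu$ and add $b$ times the second inequality in \eqref{two}.
\end{proof}

For $0<p<2$, put
\[
\|x\|_{\mathcal H^p}=\inf\big\{\|S_C(y')\|_p+\|S_R(z')\|_p\big\},
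\]
where the infimum runs over all martingales $y',z'$ with $x=y'+z'$. For $1<p<2$, martingale differences are unconditional in $L^p$, and the next corollary is the Burkholder--Gundy inequality of \cite{PX}. For $p<1$, it extends the Khintchine inequality of \cite{PiR} from Rademacher series to all martingales.

\begin{corollary}\label{BG}
For $0<p<2$,
\begin{align*}
\|x\|_{\mathcal H^p}&\approx_p\sup_N\|G_N(x)\|_p\\
&\approx_p\inf\Big\{\Big\|\Big(\sum_n|a_n|^2\Big)^{1/2}\Big\|_p
+\Big\|\Big(\sum_n|b_n^*|^2\Big)^{1/2}\Big\|_p\Big\},
\end{align*}
where the infimum runs over all $a_n,b_n\in\overline{\M}$ with $dx_n=a_n+b_n$. In particular, up to constants, $\|x\|_{\mathcal H^p}$ does not depend on the filtration.
\end{corollary}

\begin{proof}
The infimum is at most $\|x\|_{\mathcal H^p}$. By Theorem~\ref{moments}, the latter is at most a constant times $\sup_N\|G_N(x)\|_p$. Integrating Lemma~\ref{easy} against $\lambda^{p-1}d\lambda$ bounds this supremum by a constant times the infimum.
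\end{proof}

\begin{remark}
Take $\Psi(s)=\min(s^p,t^2s^2)$ and its dilates in Theorem~\ref{moments}. This shows that the $K$-functional of $G_N(x)$ for the couple $(L^p,L^2)$ is equivalent to the sum of those of $S_{C,N}(y)$ and $S_{R,N}(z)$. The same decomposition therefore gives a two-sided estimate in every quasi-Banach function space that is $K$-monotone for one of these couples. Examples are the Lorentz spaces $L^{r,q}$ with $0<r<2$ and $0<q\le\infty$. For the corresponding theory of Rademacher series, see \cite{C1,C2}.
\end{remark}

We close with positive martingales, for which the Hardy quasi-norms below $p=1$ can be computed explicitly.

\begin{corollary}
If $x$ is a positive martingale and $0<p<1$, then $\|x\|_{\mathcal H^p}\approx_p\|x_1\|_p$.
\end{corollary}

\begin{proof}
The lower bound is clear from $x_1=dy'_1+dz'_1$. For the upper bound, let $\lambda>0$ and $e=\chi_{[0,\lambda]}(x_1)\in\M_1$. Then $(ex_ne)_n$ is a positive martingale of $L^1$-norm $\T(ex_1)$. By \eqref{rank} and \eqref{transform},
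\[
\EE\T\kappa(|G_N(x)|/\lambda)\le2\T(\one-e)+C\lambda^{-1}\T(ex_1)
\le C\,\T\min(x_1/\lambda,\one).
\]
Integrate against $\lambda^{p-1}d\lambda$ and apply Corollary~\ref{BG}.
\end{proof}

\end{document}
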